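# Quantum Algorithms for Semidefinite Programming with an Optimal Dimension Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semidefinite program (SDP) optimizes a linear function over the positive semidefinite matrices under linear constraints. For a normalized SDP with $m$ block-encoded constraints of size $n\times n$, the quantum solver of van Apeldoorn and Gilyén [vAG19] reaches accuracy $\epsilon$ with $\widetilde O(\sqrt n/\epsilon^5+\sqrt m/\epsilon^4)$ queries. The square roots are known to be optimal, but the right dependence on $\epsilon$ has remained open.

We give a solver that makes $\widetilde O(\sqrt n/\epsilon^2+\sqrt m/\epsilon^3+\epsilon^{-5})$ queries, and we prove that $\Omega(\sqrt n/\epsilon^2)$ queries are necessary. This settles the query complexity, up to logarithmic factors, when the dimension is the dominant parameter. A second solver makes $\widetilde O(\sqrt n/\epsilon^{5/2}+\sqrt m/\epsilon^2+\epsilon^{-5})$ queries. The main ingredient is a way to store an unknown $k$-dimensional eigenspace in an antisymmetric state, using $\widetilde O(\sqrt{nk})$ spectral filters. This state can then be measured repeatedly without being damaged.

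## 1 Introduction

### 1.1 Semidefinite Programming

Semidefinite programs are a basic tool in approximation algorithms and quantum information. We study them in a standard normalized form. Given real symmetric matrices $A_1,\dots,A_m\in\mathbb R^{n\times n}$ of norm at most $1$, the *semidefinite game* has value
$$v=\min_{y}\ \lambda_{\max}\Big(\sum_j y_jA_j\Big)=\max_{\rho}\ \min_j\ \operatorname{tr}(\rho A_j),$$
where $y$ ranges over probability vectors and $\rho$ over density matrices. An *$\epsilon$-solution* is a vector $y$ with $\lambda_{\max}(\sum_jy_jA_j)\le v+\epsilon$, together with an estimate of $v$ within $\epsilon$. A general SDP whose primal and dual solutions have sizes at most $R$ and $r$ reduces to this problem with accuracy $\Theta(\epsilon/(Rr))$ (Corollary 5.4).

### 1.2 Previous Work

**Quantum SDP solvers.** Brandão and Svore [BS17] implemented the matrix multiplicative weights method [AK16] with quantum Gibbs states. After improvements in [vAGGdW17, BKL+19], the best general bound we know of is $\widetilde O(\sqrt n/\epsilon^5+\sqrt m/\epsilon^4)$ [vAG19]. The lower bounds in these works include $\Omega(\sqrt m+\sqrt n)$ [BS17] and $\widetilde\Omega(\sqrt m/\epsilon)$ [vAG19].

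The method takes about $1/\epsilon^2$ iterations, and one Gibbs state costs about $\sqrt n/\epsilon$ queries. Thus, even a single Gibbs state per iteration would cost $\sqrt n/\epsilon^3$.

**The diagonal case.** Diagonal matrices give zero-sum games, which can be solved with $\widetilde O(\sqrt{m+n}/\epsilon^{5/2})$ entry queries [BGJ+23, GJLW23] (see also [Nash26]). These algorithms share work between samples. For instance, Hamoudi, Rebentrost, Rosmanis and Santha [HRRS19] draw $k$ samples from a distribution on $[n]$ with $O(\sqrt{nk})$ queries, by listing the heavy elements and using amplitude amplification on the others. In an SDP the heavy elements are unknown eigenvectors, which are too large to write down.

### 1.3 Our Contributions

All bounds count queries to a block-encoding of the input. We do not analyze gates or space, and we make no attempt to reduce the large powers of logarithms.

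**Statement of Theorem 5.2.** *An $\epsilon$-solution can be computed with $\widetilde O\big(\sqrt n/\epsilon^2+\sqrt m/\epsilon^3+\min\{m,\epsilon^{-2}\}/\epsilon^3\big)$ quantum queries.*

**Statement of Theorem 6.1.** *If $\epsilon\le1/8$ and $m,n\ge\epsilon^{-2}$, then computing an $\epsilon$-solution requires $\Omega(\sqrt n/\epsilon^2)$ quantum queries.*

The upper bound is at most $\widetilde O(\sqrt n/\epsilon^2+\sqrt m/\epsilon^4)$, so it is never worse than [vAG19] beyond logarithmic factors. Together, the two theorems give the complexity $\widetilde\Theta(\sqrt n/\epsilon^2)$ whenever $\epsilon^{-2}\le m\le\epsilon^2n$ and $n\ge\epsilon^{-6}$. With more constraints, the following bound can be better.

**Statement of Theorem 5.3.** *An $\epsilon$-solution can be computed with $\widetilde O(\sqrt n/\epsilon^{5/2}+\sqrt m/\epsilon^2+\epsilon^{-5})$ quantum queries.*

**Storing an eigenspace.** We use the heavy/light split of [HRRS19], with the list of heavy elements replaced by the wedge product of the heavy eigenvectors. This state can be grown one vector at a time at the cost of a Grover search, although the eigenbasis is unknown. It is an eigenvector of every one-particle observable supported on the stored subspace, so measuring such observables does not change it.

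**Changing the Hamiltonian rarely.** A stored eigenspace belongs to one fixed Hamiltonian. We therefore divide the iterations into nested blocks and freeze one Hamiltonian per block. Inside a block, the changes are tracked by a resolvent barrier of the kind used in [BSS12, ALO15]. A block of length $L$ needs about $L$ samples at inverse temperature $\sqrt L$. These cost $\sqrt{nL}\cdot\sqrt L$ queries, which is $\sqrt n$ per iteration.

**Other ingredients.** Both players learn from noisy feedback, as in [GK95] and the classical SDP solver of [BDGV26]. We reuse a state by making measurements that preserve it on average, an idea developed for thermal states in [CG26, JLL26]. The constraints are handled through sampled pools at several time scales, in the spirit of [Cla95, PR23].

### 1.4 Organization of the Paper

Section 3 constructs the quantum states that replace Gibbs samples. Section 4 analyzes a solver that relies on two assumptions, and Section 5 implements them in two ways. The lower bound is in Section 6.

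### 1.5 Open Questions

When $m=n$ is large, our bounds differ by a factor $\epsilon^{-1/2}$. Is $\widetilde O((\sqrt m+\sqrt n)/\epsilon^2)$ always achievable? Our lower bound concerns finding $y$ from a block-encoding. We do not know whether it holds for estimating $v$ alone.

## 2 Preliminaries

**Notations.** We assume $\epsilon\le1/2$ and set $\ell=\lceil C\log(mn/\epsilon)\rceil$. The constant $C$ is large enough that each fixed polynomial in $m,n,1/\epsilon,\ell$ appearing below is at most $e^{\ell/100}$. The notation $\widetilde O$ hides powers of $\ell$. An event holds *with high probability* (w.h.p.) if it fails with probability at most $e^{-\ell/2}$. We take union bounds over polynomially many events without comment.

**Model of Computation.** An *$\alpha$-block-encoding* of a matrix $K$ is a unitary that has $K/\alpha$ as a designated block. A query applies $\sum_j|j\rangle\langle j|\otimes U_j$ or its inverse, possibly controlled, where $U_j$ is a $1$-block-encoding of $A_j$. This is the quantum operator model of [vAG19]. For $s$-sparse matrices given by their entries, the upper bounds are multiplied by $\widetilde O(s)$. In that setting complex Hermitian matrices are also covered, by the usual real embedding.

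**Proposition 2.1** ([GSLW19]). *Block-encodings can be multiplied, which multiplies their normalizations. A linear combination costs one superposed call, and its normalization is the weighted sum of those of its terms. Given an $\alpha$-block-encoding of $K$, we also have the following.*

1. **(Steps)** *For $c\in\mathbb R$ and $\gamma>0$, there is a function $\chi:\mathbb R\to[0,1]$, independent of $K$, that equals $0$ on $(-\infty,c]$ and $1$ on $[c+\gamma,\infty)$. We call it a step from $c$ to $c+\gamma$. For Hermitian $K$, an $O(1)$-block-encoding of $\chi(K)$ takes $\widetilde O(1+\alpha/\gamma)$ calls. For any $K$ and $c\ge0$, the same holds for $\chi(\sqrt{K^\dagger K})$.*
2. **(Inverse)** *If $K\succeq\mathrm{Id}/2$, an $O(1)$-block-encoding of $K^{-1}$ takes $\widetilde O(\alpha)$ calls.*
3. **(Linear amplification)** *For $\Gamma>0$, $\widetilde O(1+\alpha\Gamma)$ calls give a $1$-block-encoding of $Kf(K^\dagger K)$, where $f(x^2)=\Gamma$ for $0\le x\le1/(2\Gamma)$.*
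4. **(Full amplification)** *With $\widetilde O(\alpha/x)$ calls, one can map every unit eigenvector $\psi$ of $K^\dagger K$ with eigenvalue at least $x^2$ to $K\psi/\|K\psi\|$.*

These operations can be performed with error $e^{-\ell^2}$ at the stated costs. Their total effect on the output distribution is negligible, so we analyze them as exact.

**Lemma 2.2.** *Let $M$ be Hermitian with $\|M\|\le1/2$ and an $O(1)$-block-encoding. With $\widetilde O(1)$ calls, one can perform the measurement with outcomes $\pm1$ and Kraus operators $\sqrt{(\mathrm{Id}\pm M)/2}$. On a state $\omega$, the outcome has mean $\operatorname{tr}(\omega M)$. If $M$ commutes with $\omega$, the state averaged over the outcomes is again $\omega$.*

*Proof.* On $[-1/2,1/2]$, the functions $\sqrt{(1\pm x)/2}$ have bounded polynomial approximations of degree $\widetilde O(1)$ [GSLW19]. Hence the isometry formed by the two Kraus operators has an $O(1)$-block-encoding, and we apply full amplification. The last two claims follow from the form of the Kraus operators. ∎

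We call this *measuring $M$*. If a list of observables is fixed in advance and each commutes with $\omega$, we can measure them in turn on one copy of $\omega$. Every outcome then has the correct marginal distribution, even if the observables do not commute with each other.

## 3 Quantum Probes for Spectral Subspaces

**Definition 3.1.** Let $P$ be an orthogonal projector on $\mathbb C^n$ and let $N\ge\max\{1,\operatorname{rank}P\}$. For a matrix $O$, let $\widehat O=\frac1q\sum_{a=1}^qO^{(a)}$ be its average action on $q$ *particles* $(\mathbb C^n)^{\otimes q}$. A *probe for $P$ of weight $N$* is a state $\omega$ of $q\ge1$ particles such that, for every $O=POP$,
$$[\widehat O,\omega]=0\qquad\text{and}\qquad\operatorname{tr}(\omega\widehat O)=\operatorname{tr}(O)/N.$$
The probe is *permanent* if each such $\widehat O$ acts as a scalar on the support of $\omega$.

We will only measure operators in the algebra generated by the $\widehat O$'s of various probes. A permanent probe is unaffected by these measurements, so it counts as any number of independent probes.

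In this section, $H$ is a real symmetric matrix with a $\beta$-block-encoding and a real orthonormal eigenbasis $u_1,\dots,u_n$. We fix $c\in\mathbb R$ and $0<\gamma\le\beta$. Let $P$ project onto the eigenvalues that are at least $c$, and let $\nu$ count the eigenvalues that are at least $c-2\gamma$.

Set $G=\chi(H)^2$, where $\chi$ is a step from $c-2\gamma$ to $c-\gamma$, and write $Gu_i=g_iu_i$. Then $GP=P$, and at most $\nu$ of the $g_i$ are non-zero. One use of the *filter* $\sqrt G$ takes $\widetilde O(\beta/\gamma)$ calls.

The state $G/\operatorname{tr}G$ is a one-particle probe of weight $\operatorname{tr}G$ whenever $\operatorname{tr}G\ge1$. Apply the filter to half of a maximally entangled state. For $1\le x\le n$, amplitude estimation [BHMT02] then certifies either $\operatorname{tr}G\ge x$ or $\operatorname{tr}G\le2x$ with $\widetilde O(\sqrt{n/x})$ filters. In the first case, amplification prepares $G/\operatorname{tr}G$ at the same cost. For $x>n$ the second case always holds.

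**Theorem 3.2.** *With $\widetilde O(\sqrt{nk}\,\beta/\gamma)$ calls, one can prepare w.h.p. $k$ independent probes for $P$ of a common weight $N\le\max\{1,\nu\}$. The weight is $\operatorname{tr}G$ or an integer.*

*Proof.* Assume that $k$ is a power of two. If $\operatorname{tr}G\ge k$ is certified, prepare $k$ copies of $G/\operatorname{tr}G$. Otherwise $\operatorname{tr}G\le2k$, and we build one permanent probe.

The antisymmetric space $\bigwedge^q\mathbb C^n$ has the orthonormal basis $|S\rangle=\bigwedge_{i\in S}u_i$, where $|S|=q$. For $q<n$, consider the input-independent map
$$V\psi=\frac1{\sqrt{n-q}}\sum_{a\in[n]}(\psi\wedge|a\rangle)\otimes|a\rangle.$$
Since the eigenbasis is real, $\sum_a|a\rangle\otimes|a\rangle=\sum_iu_i\otimes u_i$. Hence
$$V|S\rangle=\frac1{\sqrt{n-q}}\sum_{i\notin S}\pm|S\cup\{i\}\rangle\otimes u_i .$$
So $V$ is an isometry. Moreover, $K=(\mathrm{Id}\otimes\sqrt G)V$ satisfies
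$$K^\dagger K|S\rangle=\frac{h(S)}{n-q}|S\rangle,\qquad\text{where }h(S)=\sum_{i\notin S}g_i.$$
This gives two operations on $|S\rangle$, each using $\widetilde O(1+\sqrt{n/x})$ filters.

- **Test$(x)$** accepts if $h(S)\ge x$ and rejects if $h(S)\le x/2$, w.h.p. It repeatedly measures half of a step of $\sqrt{K^\dagger K}$, which leaves $|S\rangle$ unchanged.
- **Add$(x)$** requires $h(S)\ge x/2$. It applies full amplification to $K$ and discards the last register. The result is $|S\cup\{i\}\rangle$ with probability $g_i/h(S)$, for $i\notin S$.

> **Algorithm 1.** Building a permanent probe.
> 1. Start with $S=\varnothing$ and $\mathsf{clock}=0$.
> 2. While $\mathsf{clock}<\ell$ and $|S|<n$:
>    - Run Test$(x)$ for $x=2k,k,k/2,\dots,1$ until one accepts. If none does, stop.
>    - Run Add$(x)$ and increase $\mathsf{clock}$ by $1/(2x)$.

At each addition, $x/2<h(S)\le2x$. Fix $u_i$ in the range of $P$, so that $g_i=1$. If the algorithm stops because all tests reject, then $h(S)<1$ and $i\in S$. Moreover, $\mathbf 1[i\notin S]\,e^{\mathsf{clock}}$ is a supermartingale, because $(1-1/h(S))e^{1/(2x)}\le1$. So the probability that the clock reaches $\ell$ with $i\notin S$ is at most $e^{-\ell}$.

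Thus, w.h.p. the final $S$ contains every eigenvector in the range of $P$. Also $|S|\le\nu$. If $S$ is empty, then $P=0$ and any one-particle state is a permanent probe of weight $1$.

Otherwise, let $O=POP$. The operator $\sum_aO^{(a)}$ replaces each factor $u_i$ of $|S\rangle$ in turn by $Ou_i$. This vector lies in the span of the factors, so only its component along $u_i$ survives in the wedge product. Hence $\widehat O|S\rangle=\frac{\operatorname{tr}O}{|S|}|S\rangle$, and we have a permanent probe of weight $|S|$.

Finally, there are at most $\min\{n,4k\ell\}$ additions, and their values of $1/x$ sum to at most $2\ell+1$. By Cauchy–Schwarz, $\sum(1+\sqrt{n/x})=\widetilde O(\sqrt{nk})$. ∎

Our second solver needs probes that consist of a single particle.

**Theorem 3.3.** *For $0<\delta<1$, the probes of Theorem 3.2 can be taken to have one particle each, using $\widetilde O\big((\sqrt n\,k^{3/4}+k^{3/2}/\delta)\,\beta/\gamma\big)$ calls and with additional failure probability $\delta$.*

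*Proof.* If $\operatorname{tr}G\ge\sqrt k$ is certified, prepare $k$ copies of $G/\operatorname{tr}G$. Otherwise $\operatorname{tr}G\le2\sqrt k$, so at most $2\sqrt k$ eigenvalues are at least $c-\gamma$.

Pick $c'$ uniformly in $[c-\gamma/2,c]$. With probability $1-\delta$, it is at distance at least $\gamma\delta/(8\sqrt k)$ from the spectrum. The projector $Q\succeq P$ onto the eigenvalues above $c'$ is then a step of $H$, and it costs $\widetilde O(\beta\sqrt k/(\gamma\delta))$ calls. It satisfies $Q\sqrt G=Q$ and has rank $r\le\min\{\nu,2\sqrt k\}$.

To compute $r$, apply the filter to a maximally entangled state, amplify linearly by $(n/(8\sqrt k))^{1/2}$, and apply $Q$. The squared norm is $r/(8\sqrt k)$, so $\widetilde O(\sqrt k)$ rounds of amplitude estimation suffice. The case $r=0$ is trivial. Otherwise we prepare $(Q/r)^{\otimes k}$, whose factors are probes of weight $r$.

For a partition $\lambda$ of $q$, let $\Pi_\lambda$ be the corresponding isotypic projector of the symmetric group on $q$ particles, and let $f^\lambda$ be the dimension of its irreducible representation. Let $\mu$ be $\lambda$ with one more box, of content $z$ (column minus row). For particles of any dimension $d$,
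$$\operatorname{tr}_{q+1}\big[\Pi_\mu(\Pi_\lambda\otimes\mathrm{Id})\big]=\kappa\,(d+z)\,\Pi_\lambda,\qquad\kappa=\frac{f^\mu}{(q+1)f^\lambda}.\tag{1}$$
Indeed, the left side commutes with $S_q$ and $U(d)$, so it is a multiple of $\Pi_\lambda$ by Schur–Weyl duality. Taking traces, the multiple is the ratio of the dimensions of the $U(d)$-modules $\mu$ and $\lambda$. The hook-content formula gives this ratio [FH91].

By (1) with $d=n$, the input-independent map
$$V\psi=(\kappa(n+z))^{-1/2}\sum_a\Pi_\mu(\psi\otimes|a\rangle)\otimes|a\rangle$$
is an isometry on the range of $\Pi_\lambda$. As before, we may sum over the basis $(u_i)$ instead.

Let $\psi$ be in the range of $\Pi_\lambda Q^{\otimes q}$, and put $T_i=(\mathrm{Id}\otimes u_i^\dagger)\Pi_\mu(\mathrm{Id}\otimes u_i)$. Applying (1) inside the range of $Q$ gives $\sum_{i:Qu_i=u_i}T_i\psi=\kappa(r+z)\psi$. Applying it with one further basis vector $u_i$ gives $T_i\psi=\kappa\psi$ whenever $Qu_i=0$. Consequently,
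$$V^\dagger(\mathrm{Id}\otimes G)V\psi=\frac{\operatorname{tr}G+z}{n+z}\psi,\qquad V^\dagger(\mathrm{Id}\otimes Q)V\psi=\frac{r+z}{n+z}\psi.$$

Suppose that we hold $(Q/r)^{\otimes q}$. We add one particle as follows.

1. Measure $\lambda$, and choose $\mu$ with probability $\kappa(r+z)/r$. These numbers sum to one by (1).
2. Amplify $(\mathrm{Id}\otimes\sqrt G)V$ linearly by $\frac12\big((n+z)/(2\sqrt k+z)\big)^{1/2}$, and compose with $\mathrm{Id}\otimes Q$.
3. Apply full amplification to the resulting operator, and discard the last register.

The two eigenvalue equations justify both amplifications. The state obtained is
$$\sum_{\lambda,\mu}\Pi_\mu(\Pi_\lambda\otimes\mathrm{Id})(Q/r)^{\otimes(q+1)}(\Pi_\lambda\otimes\mathrm{Id})\Pi_\mu=(Q/r)^{\otimes(q+1)},$$
since all the factors commute. The partitions are not used afterwards.

This step uses $\widetilde O\big(1+k^{1/4}/\sqrt{r+z}\big)$ applications of $Q$, and that many plus $\widetilde O\big(\sqrt{(n+k)/(r+z)}\big)$ filters. The successive partitions are nested and have at most $r$ rows. A box in column $b$ has $r+z\ge b$. So the sum of $(r+z)^{-1/2}$ over the $k$ boxes is at most $2\sqrt{rk}=O(k^{3/4})$. In total we use $\widetilde O(\sqrt{n+k}\,k^{3/4})$ filters and $\widetilde O(k)$ applications of $Q$. ∎

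## 4 Framework for Semidefinite Games

### 4.1 Combining Experts

Both players use the following form of the aggregation rule of [CMS07, DGS15]. There are at most $e^\ell$ possible *experts*. An expert $e$ may be activated once, for a fixed number $L_e$ of consecutive rounds, and has rate $\eta_e=1/(\ell\sqrt{L_e})$.

In each active round $t$, the expert receives a *feedback* $\hat r_{e,t}\in\{\pm1\}$. Let $r_{e,t}$ be its mean, conditioned on everything that precedes the feedbacks of round $t$. With $s$ ranging over the active rounds of $e$, put
$$w_{e,t}=\prod_{s<t}(1+\eta_e\hat r_{e,s}),\qquad S_{e,t}=\sum_{s<t}r_{e,s}.$$
The player's distribution $p_t$ on the active experts is proportional to $\eta_ew_{e,t}$.

**Lemma 4.1.** *Suppose that $\sum_ep_t(e)r_{e,t}$ has mean zero, conditioned on the history at the time $p_t$ is formed. Then w.h.p., for all $e$ and $t$, we have $|\log w_{e,t}-\eta_eS_{e,t}|\le2$ and $S_{e,t}\le3\ell^2\sqrt{L_e}$.*

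*Proof.* By Azuma's inequality, $|\sum_{s<t}\hat r_{e,s}-S_{e,t}|\le\ell\sqrt{L_e}$ w.h.p. The first claim follows from $x-x^2\le\log(1+x)\le x$ for $|x|\le1/2$. The sum of $w_{e,t}$ over all possible experts is a non-negative martingale starting at most at $e^\ell$. By Ville's inequality it stays below $e^{2\ell}$ w.h.p. Hence $\eta_eS_{e,t}\le2\ell+2$. ∎

### 4.2 The Solver

Let $B=4\ell^2$ and $\gamma=1/B$. Let $T$ be the smallest power of $B$ that is at least $\ell^{42}/\epsilon^2$. The rounds $1,\dots,T$ are the leaves of a complete $B$-ary tree, whose nodes are intervals called *blocks*. For a block $I$, set $\theta_I=\ell^5\sqrt{|I|}$. If $I$ is not the root, let $I^-$ be the union of its earlier siblings.

Round $t$ produces a matrix $\sigma_t\succeq0$, an index $j_t$ and two numbers $a_t,b_t\in[-1,1]$. For a set $J$ of rounds, define
$$\Delta_t=a_tA_{j_t}-b_t\,\mathrm{Id},\qquad X_J=\sum_{t\in J}\Delta_t,\qquad D_J(j)=\sum_{t\in J}\operatorname{tr}\big(\sigma_t(A_{j_t}-A_j)\big).$$
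The quantities $X_J$ and $D_J$ measure the regrets of the two players.

**The matrix player.** For each non-root block $I$, let $H_I=X_{I^-}/\theta_I$. This matrix has a $\sqrt{|I|}$-block-encoding that uses one query. For each $c\in\gamma\mathbb Z\cap[-\ell,\ell]$, there is an expert $e=(I,c)$ that is active during $I$.

**Assumption 1 (Probes).** When $e=(I,c)$ is activated, we obtain $\widetilde O(|I|)$ independent probes of a common weight $N_e$, as in Theorem 3.2 for $H_I$, $c$ and $\gamma$.

Let $\chi_e=\chi_c(H_I)$, where $\chi_c$ is a step from $c$ to $c+\gamma$. With $J=\{s\in I:s<t\}$, define
$$R_{e,t}=\big(\mathrm{Id}-\min\{X_J/\theta_I,\,1/2\}\big)^{-1},\qquad\sigma_{e,t}=\frac{R_{e,t}\,\chi_e^2\,R_{e,t}}{16N_e}.$$
The minimum is applied to the eigenvalues, so that $\|R_{e,t}\|\le2$. It is there only for the analysis. We show that w.h.p. it never has any effect, and the implementation omits it.

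Each round also has a *default* expert, active for that round only. It has $\chi_e=R_{e,t}=\mathrm{Id}$ and $N_e=n$, and its probes are maximally mixed states. At most $\ell^4$ matrix experts are active at any time. We set $\sigma_t=\sum_ep_t(e)\sigma_{e,t}$.

For Hermitian $M$ with $\|M\|\le2$, let
$$O_{e,t}(M)=\tfrac1{16}\,\chi_eR_{e,t}MR_{e,t}\chi_e .$$
This matrix has norm at most $1/2$. To *read* a list of matrices $M$ from $e$, we take one unused probe of $e$ and measure the operators $\widehat{O_{e,t}(M)}$ in turn. Each outcome is a sign of mean $\operatorname{tr}(\sigma_{e,t}M)$. For the matrices $M$ used below, it costs $\widetilde O(\sqrt T)$ queries. To read from $\sigma_t$, we first draw $e\sim p_t$.

**The constraint player.** Each non-root block $I$ has a *pool* of indices. Each $j$ in the pool gives an expert $(I,j)$ that is active during $I$. The pool depends on the *scores* $s_I(j)=D_{I^-}(j)/\theta_I$.

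**Assumption 2 (Score tests).** At the start of $I$, we can answer a non-adaptive list of $\widetilde O(|I|)$ questions $(U,u)$, where $U\subseteq[m]$ and $u\in\mathbb Z$. W.h.p., the answer is $1$ whenever some $j\in U$ has $s_I(j)\ge u+1$, and it is $0$ whenever all $j\in U$ have $s_I(j)<u$.

> **Algorithm 2.** Sampling the pool of $I$.
> 1. Let $\Lambda=\ell^9|I|$. If $m\le\Lambda$, return $[m]$. Otherwise start from the pool $\{1\}$.
> 2. For each of $\Lambda$ sweeps and each integer $u\in[-\ell,\ell]$:
>    - Form $U$ by including each $j$ independently with probability $\pi_u=\min\{e^u/(20m),\,2\ell/\Lambda\}$.
>    - For each bit position $i$, ask $(\{j\in U:\text{bit }i\text{ of }j\text{ is }1\},u)$.
>    - If the answers spell an index in $[m]$, add it to the pool.

> **Algorithm 3.** Solving the semidefinite game.
>
> For $t=1,\dots,T$:
> 1. For each non-root block starting at $t$, sample its pool and activate its experts.
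> 2. Draw a constraint expert from the constraint player's distribution. Let $j_t$ be its index.
> 3. Let $a_t$ be the average of $\ell^{32}$ independent readings of $\mathrm{Id}$ from $\sigma_t$. Let $b_t$ be one reading of $A_{j_t}$ from $\sigma_t$.
> 4. Give each active matrix expert $e$, as feedback, a reading of $\Delta_t$ from $e$.
> 5. Using a single probe, read from $\sigma_t$ the matrices $A_{j_t}-A_j$ for all active constraint experts $(I,j)$. These are their feedbacks.
>
> Let $a=\sum_ta_t$ and $b=\sum_tb_t$. Output $y_j=\frac1a\sum_{t:j_t=j}a_t$ and the estimate $b/a$.

### 4.3 Analysis

Lemma 4.1 applies to both players. For the matrix player, $\sum_ep_t(e)r_{e,t}=\operatorname{tr}(\sigma_t\Delta_t)$. Given $j_t$, its mean is
$$\operatorname{tr}(\sigma_t)\operatorname{tr}(\sigma_tA_{j_t})-\operatorname{tr}(\sigma_tA_{j_t})\operatorname{tr}(\sigma_t)=0.$$
For the constraint player, $r_{(I,j),t}=\operatorname{tr}(\sigma_t(A_{j_t}-A_j))$, and $j_t$ is drawn from that player's own distribution. We assume from now on that the conclusions of Lemma 4.1 hold.

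**Proposition 4.2.** *For every block $I$ and every prefix $J$ of $I$, we have $X_J\preceq(\theta_I/2)\,\mathrm{Id}$. Moreover, $\operatorname{tr}\sigma_t\ge\ell^{-15}$ for all $t$.*

*Proof.* We prove the first claim by induction on the height. It holds at the leaves since $\|\Delta_t\|\le2$. Suppose that it holds for the children of a block $I'$. Fix a child $I$, and write $\theta=\theta_I$ and $H=H_I$.

For $e=(I,c)$, let $R_t=R_{e,t}$ and $\Phi_{e,t}=\operatorname{tr}(\chi_e^2R_t)/N_e$. The minimum in the definition of $R_t$ has no effect, so
$$R_{t+1}=R_t+R_t\Delta_tR_t/\theta+R_t\Delta_tR_{t+1}\Delta_tR_t/\theta^2.$$
The last term is positive semidefinite, with norm at most $32/\theta^2$. Since $\operatorname{tr}\chi_e^2\le N_e$, summing over the rounds gives
$$0\le\Phi_{e,t}-\frac{\operatorname{tr}\chi_e^2}{N_e}-\frac{16S_{e,t}}{\theta}\le\frac{32}{\ell^{10}}.\tag{2}$$
Let $\nu_c$ count the eigenvalues of $H$ that are at least $c-2\gamma$. We have $N_e\le\nu_c$ unless $\chi_e=0$. By Lemma 4.1, $16S_{e,t}/\theta\le48/\ell^3$. Therefore
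$$\operatorname{tr}(\chi_e^2R_t)\le\operatorname{tr}\chi_e^2+\nu_c/B.\tag{3}$$

Let $d_c=e^{c+2\gamma}-e^{c+\gamma}$. Telescoping gives, for $x\le\ell$,
$$e^x-2e^{-\ell}\le\sum_cd_c\,\chi_c(x)^2\le e^{x+2\gamma},\qquad\text{and also}\qquad\sum_cd_c\nu_c\le e^{4\gamma}\operatorname{tr}e^H.$$
Let $J$ be the prefix of $I$ that ends just before $t$, and suppose that $H\preceq\ell\,\mathrm{Id}$. We use the Golden–Thompson inequality, the bound $e^x\le1/(1-x)$ for $x<1$, and (3):
$$\operatorname{tr}e^{H+X_J/\theta}\le\operatorname{tr}(e^HR_t)\le4ne^{-\ell}+\sum_cd_c\big(\operatorname{tr}\chi_c(H)^2+\nu_c/B\big)\le\Big(1+\frac4B\Big)\operatorname{tr}e^H+\frac1B.$$
The first child has $H=0$. Going through the $B$ children in order, the trace stays below $e^4(n+1)\le e^\ell$. This also maintains the condition $H\preceq\ell\,\mathrm{Id}$. Hence every prefix $J'$ of $I'$ satisfies $X_{J'}\preceq\ell\theta\,\mathrm{Id}=(\theta_{I'}/2)\,\mathrm{Id}$.

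For the second claim, call an active matrix expert *large* if it is the default expert or if $w_{e,t}>e^3$. In the latter case, Lemma 4.1 gives $S_{e,t}\ge1/\eta_e$, and (2) gives $\Phi_{e,t}\ge16/\ell^4$. By Cauchy–Schwarz, $\Phi_{e,t}^2\le16\operatorname{tr}\sigma_{e,t}$. So every large expert has $\operatorname{tr}\sigma_{e,t}\ge\ell^{-8}$.

The default expert has $\eta_ew_{e,t}=1/\ell$, and each expert that is not large has $\eta_ew_{e,t}\le e^3/\ell$. The large experts thus have total probability at least $1/(1+e^3\ell^4)$, which proves the claim. ∎

**Proposition 4.3.** *W.h.p., $D_I(j)\le\theta_I/2$ for every block $I$ and every $j\in[m]$.*

*Proof.* For a non-root block $I$, let $Z_I=\sum_je^{s_I(j)}$ and $\mathcal B_I=\{j:D_I(j)>\theta_I/B\}$. By Lemma 4.1, the pool of $I$ is disjoint from $\mathcal B_I$. We first show that w.h.p.
$$Z_I\le9m\quad\Longrightarrow\quad\sum_{j\in\mathcal B_I}e^{s_I(j)}\le m/B.\tag{4}$$
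This is clear if $m\le\Lambda$. Otherwise, fix a history before $I$ with $Z_I\le9m$.

Consider $j$ with $s_I(j)\ge1-\ell$, and let $u=\lfloor s_I(j)\rfloor-1$. Say that a sweep *isolates* $j$ if $j$ is the only index of score at least $u$ in the set $U$ drawn for $u$. When the score tests are correct, every isolated index enters the pool. At most $9me^{-u}$ indices have score at least $u$, so a sweep isolates $j$ with probability at least $\pi_u/2$.

Call $j$ *heavy* if $\pi_u=2\ell/\Lambda$. W.h.p., all heavy indices are isolated at least once. Any other $j$ of score at least $1-\ell$ is isolated with probability at least $e^{s_I(j)}/(300m)$ in each sweep.

Now fix a set $\mathcal B$ with no heavy index and with $\sum_{j\in\mathcal B}e^{s_I(j)}>m/B$. Scores below $1-\ell$ contribute at most $m/(2B)$ to this sum. Within a sweep, the isolation events are disjoint for equal $u$ and independent for different $u$. So the probability that no element of $\mathcal B$ is ever isolated is at most
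$$\exp(-\Lambda/(600B))\le\exp(-\ell^6|I|).$$

The set $\mathcal B_I$ depends on the pool, but it has few possible values. It is determined by the values $j_t,a_t,b_t$ and the matrix feedbacks during $I$, together with the weights of the matrix experts activated during $I$. Each weight has at most $n+1$ possible values, so these data fit in $\ell^5|I|$ bits. A union bound over the $2^{\ell^5|I|}$ possibilities proves (4).

We finish by induction on the height, the leaves being trivial. Suppose that the claim holds for the children of $I'$. If a child $I$ has $Z_I\le9m$, then (4) gives
$$\sum_je^{s_I(j)+D_I(j)/\theta_I}\le e^{1/B}Z_I+2m/B.$$
Thus $Z+2m$ starts at $3m$ and grows by a factor at most $e^{1/B}$ per child, which keeps $Z$ below $9m$. Hence $D_{I'}(j)\le\theta_I\log(9m)\le\theta_{I'}/2$. ∎

**Theorem 4.4.** *Under Assumptions 1 and 2, Algorithm 3 outputs an $\epsilon$-solution w.h.p. Steps 2–5 use $\widetilde O(\min\{m,T\}\,T^{3/2})$ queries in total.*

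*Proof.* By Proposition 4.2 and Hoeffding's inequality, $a_t\ge\ell^{-15}/2$ for all $t$. So $y$ is a probability vector, and $\theta=\ell^5\sqrt T$ satisfies $\theta/a\le\epsilon/2$. Proposition 4.2 at the root gives
$$\lambda_{\max}\Big(\sum_jy_jA_j\Big)\le b/a+\epsilon/2.$$
Let $\Sigma=\sum_t\sigma_t$ and $\rho=\Sigma/\operatorname{tr}\Sigma$. By Azuma's inequality, $|a-\operatorname{tr}\Sigma|$ and $|b-\sum_t\operatorname{tr}(\sigma_tA_{j_t})|$ are at most $\ell\sqrt T$. Proposition 4.3 at the root gives, for every $j$,
$$b\le\operatorname{tr}(\Sigma A_j)+\theta/2+\ell\sqrt T\le a\operatorname{tr}(\rho A_j)+\theta.$$
Hence $b/a\le v+\epsilon/2$. Since $v\le\lambda_{\max}(\sum_jy_jA_j)$, both outputs have the required accuracy. Finally, each round makes $\widetilde O(\min\{m,T\})$ readings, at $\widetilde O(\sqrt T)$ queries each. ∎

## 5 Faster Quantum SDP Solvers

### 5.1 A Reusable OR Test

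The score tests use a variant of the quantum OR lemma [HLM17, BKL+19]. A commutation hypothesis makes its error small and lets us reuse the state.

**Lemma 5.1.** *Let $\omega$ be a state, let $W$ be an isometry, and put $\omega'=W\omega W^\dagger$. Let $0\preceq F_j\preceq\mathrm{Id}$, for $j\in U$, have $O(1)$-block-encodings. Suppose that $W^\dagger MW$ commutes with $\omega$ for every $M$ in the algebra generated by the $F_j$. There is a test, using $\widetilde O(\sqrt{|U|})$ superposed calls to the $F_j$ and $\widetilde O(1)$ calls to $W$, such that:*

1. *the state averaged over the outcomes is $\omega$;*
2. *it accepts with probability at most $128\sum_j\operatorname{tr}(\omega'F_j)+e^{-\ell}$;*
3. *for every $j\in U$, it rejects with probability at most $8\operatorname{tr}(\omega'(\mathrm{Id}-F_j))+e^{-\ell}$.*

*Proof.* The operator $K=\sum_j|j\rangle\otimes F_j$ has an $O(\sqrt{|U|})$-block-encoding. Let $E'=\chi(\sqrt{K^\dagger K})$, where $\chi$ is a step from $1/4$ to $1/2$, and let $E=W^\dagger E'W$.

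The test measures $E/2$ a total of $O(\ell)$ times. Since $E$ commutes with $\omega$, claim 1 holds. The outcomes are distributed as if we drew an eigenvalue $x$ of $E$ according to $\omega$, and then independent signs of mean $x/2$. So, up to error $e^{-\ell}$, we can accept when $x\ge1/4$ and reject when $x\le1/8$.

Claim 2 follows from $E'\preceq16\sum_jF_j$ and Markov's inequality.

For claim 3, let $\Pi$ project onto the eigenvalues of $K^\dagger K=\sum_jF_j^2$ below $1/4$. Then $\|\Pi F_j\|\le1/2$, so every vector $\phi$ satisfies
$$\|\Pi\phi\|^2\le\tfrac12\|\phi\|^2+2\|(\mathrm{Id}-F_j)\phi\|^2.$$
As $E'\succeq\mathrm{Id}-\Pi$, we get $E\succeq\frac12\mathrm{Id}-2W^\dagger(\mathrm{Id}-F_j)W$. Let $\Pi'$ project onto the eigenvalues of $E$ below $1/4$. It commutes with $\omega$, so $0\preceq\Pi'\omega\preceq\omega$. Therefore
$$\tfrac14\operatorname{tr}(\Pi'\omega)\ge\operatorname{tr}(\Pi'\omega E)\ge\tfrac12\operatorname{tr}(\Pi'\omega)-2\operatorname{tr}(\omega'(\mathrm{Id}-F_j)),$$
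which gives claim 3. ∎

### 5.2 The Solver with Optimal Dimension Term

**Theorem 5.2.** *There is a quantum algorithm that computes an $\epsilon$-solution with probability at least $2/3$ using $\widetilde O\big(\sqrt n/\epsilon^2+\sqrt m/\epsilon^3+\min\{m,\epsilon^{-2}\}/\epsilon^3\big)$ queries.*

*Proof.* We implement Assumption 1 with Theorem 3.2. This costs $\widetilde O(\sqrt n\,|I|)$ queries per block. The tree has $\widetilde O(1)$ levels, so the total is $\widetilde O(\sqrt n\,T)$.

For Assumption 2, draw $e_t\sim p_t$ independently for each $t\in I^-$, and take an unused probe of $e_t$. A round lies in $I^-$ for only $\widetilde O(1)$ blocks $I$, so the supply of probes suffices. Let $\omega$ be the joint state of these probes, and let
$$\Xi_j=\frac1{\theta_I}\sum_{t\in I^-}\widehat{O_{e_t,t}(A_{j_t}-A_j)},$$
where term $t$ acts on probe $t$. Each $\Xi_j$ commutes with $\omega$.

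Including the randomness of the $e_t$, the eigenvalue of $\Xi_j$ in the state $\omega$ is a sum of at most $B|I|$ independent variables in $[-2/\theta_I,2/\theta_I]$. Its mean is $s_I(j)$. By Hoeffding's inequality, it is within $1/4$ of $s_I(j)$ except with probability $e^{-\ell^2}$.

To answer $(U,u)$, apply Lemma 5.1 with $W=\mathrm{Id}$ and $F_j=\chi(\Xi_j)$, where $\chi$ is a step from $u+1/4$ to $u+3/4$. The questions are fixed in advance, so each test sees the state $\omega$ on average. All answers are therefore correct w.h.p.

The operator $\Xi_j$ has an $O(\sqrt{|I|})$-block-encoding that uses $\widetilde O(\sqrt T)$ queries. So a call to $F_j$ costs $\widetilde O(\sqrt{|I|\,T})$ queries. Questions are asked only when $m>\Lambda$. In that case, w.h.p. all sets have $|U|\le6\ell m/\Lambda$, and we abort otherwise. Hence a block makes $\widetilde O(\sqrt{m|I|})$ calls to the $F_j$, and the total over all blocks is $\widetilde O(\sqrt m\,T^{3/2})$ queries. We conclude with Theorem 4.4 and $T=\widetilde O(\epsilon^{-2})$. ∎

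### 5.3 The Solver for Many Constraints

With one-particle probes, the spectral filters can be moved outside the search over $j$.

**Theorem 5.3.** *There is a quantum algorithm that computes an $\epsilon$-solution with probability at least $2/3$ using $\widetilde O(\sqrt n/\epsilon^{5/2}+\sqrt m/\epsilon^2+\epsilon^{-5})$ queries.*

*Proof.* We implement Assumption 1 with Theorem 3.3 and $\delta=|I|/(\ell^6T)$. The failure probabilities sum to $O(1/\ell^2)$. A block costs $\widetilde O(\sqrt n\,|I|^{5/4}+|I|\,T)$ queries, for a total of $\widetilde O(\sqrt n\,T^{5/4}+T^2)$.

For Assumption 2, choose the probes as in Theorem 5.2. Let $W_t$ attach a fresh ancilla $|0\rangle$ to probe $t$ and apply a $1$-block-encoding of $R_{e_t,t}\chi_{e_t}/4$. Linear amplification provides this block-encoding. Put $W=\bigotimes_tW_t$ and
$$\Xi_j=\frac1{\theta_I}\sum_{t\in I^-}\big(|0\rangle\langle0|\otimes(A_{j_t}-A_j)\big)^{(t)}.$$
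We have $W_t^\dagger(|0\rangle\langle0|\otimes M)W_t=O_{e_t,t}(M)$ for every $M$. So, in the product state $W\omega W^\dagger$, the operator $\Xi_j$ has the same mean and satisfies the same Hoeffding bound as before.

The algebra generated by the $\Xi_j$ lies in the span of tensor products whose factors are $\mathrm{Id}$ or of the form $|0\rangle\langle0|\otimes M$. Compressed by $W_t$, each factor commutes with probe $t$. Thus Lemma 5.1 applies with the same steps $F_j=\chi(\Xi_j)$.

A call to $F_j$ now costs $\widetilde O(\sqrt{|I|})$ queries, for a total of $\widetilde O(\sqrt m\,T)$. A block also makes $\widetilde O(|I|)$ calls to $W$, at $\widetilde O(|I|\sqrt T)$ queries each, for a total of $\widetilde O(T^{5/2})$. We conclude with Theorem 4.4. ∎

### 5.4 General Semidefinite Programs

**Corollary 5.4.** *Let $\mathrm{OPT}=\max\{\operatorname{tr}(CX):\operatorname{tr}(A_jX)\le b_j,\ X\succeq0\}$, where $C$ is given like the $A_j$ and $b$ is given by an oracle. Suppose that $A_1=\mathrm{Id}$, $b_1=R\ge1$ and $|b_j|\le R$. Suppose also that some optimal dual solution has $\ell_1$-norm at most $r$, where $r\ge1$. Then a feasible dual solution of value at most $\mathrm{OPT}+\epsilon$ can be computed within the bounds of Theorems 5.2 and 5.3, with $\epsilon$ replaced by $\epsilon/(Rr)$.*

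*Proof.* For a guess $g\in[-R,2R]$, consider the game with matrices
$$M_0=(C\oplus0)-\tfrac gR\,\mathrm{Id},\qquad M_j=\tfrac{b_j}R\,\mathrm{Id}-(A_j\oplus0),$$
of size $n+1$ and norm at most $3$. Solve it to accuracy $\epsilon'=\epsilon/(12Rr)$.

If the estimate is at least $-2\epsilon'$, then some $X\succeq0$ has $\operatorname{tr}(CX)\ge g-3R\epsilon'$ and violates each constraint by at most $3R\epsilon'$. Pairing $X$ with the optimal dual solution gives $\mathrm{OPT}\ge g-\epsilon/2$.

Otherwise $\sum_{j\ge0}y_jM_j\prec0$, and feasibility of the SDP forces $y_0>0$. Let $\mu=(y_0g-\sum_{j\ge1}y_jb_j)/R$. The two diagonal blocks give $\mu>0$ and $y_0C\preceq\mu\,\mathrm{Id}+\sum_{j\ge1}y_jA_j$. Adding $\mu$ to $y_1$ and dividing by $y_0$ yields a feasible dual solution of value $g$.

Each run fails with probability $O(1/\ell^2)$, so a binary search on $g$ completes the proof. ∎

## 6 Lower Bound

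**Theorem 6.1.** *If $\epsilon\le1/8$ and $m,n\ge\epsilon^{-2}$, then every quantum algorithm that computes an $\epsilon$-solution with probability $2/3$ makes $\Omega(\sqrt n/\epsilon^2)$ queries to the block-encoding, even for diagonal matrices.*

*Proof.* Let $k$ be the largest power of two strictly below $1/(16\epsilon^2)$. Set $\alpha=1/\sqrt k>4\epsilon$ and $q=\lfloor n/(2k)\rfloor$, and let $\mathsf H\in\{\pm1\}^{k\times k}$ be a Hadamard matrix.

The diagonal positions are the triples $(i,s,p)\in[k]\times\{\pm1\}\times[q]$. The matrices are indexed by $(a,s')\in[k]\times\{\pm1\}$. An input $z$ *marks* one position for each $i$, and we let $x_i$ be the sign $s$ of that position. The entry of matrix $(a,s')$ at position $(i,s,p)$ is
$$\tfrac14(ss'\,\mathsf H_{ia}+\alpha)\ \text{ if the position is marked},\qquad\tfrac14(ss'\,\mathsf H_{ia}-\alpha)\ \text{ otherwise}.$$
We pad with diagonal entries $-1$ and with repeated matrices.

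Given $y$, let $w_a=y_{a,+1}-y_{a,-1}$. Then
$$\lambda_{\max}\Big(\sum_jy_jA_j\Big)=\tfrac14\max_i\big|x_i(\mathsf Hw)_i+\alpha\big|.$$
The vector $w=-\alpha\mathsf H^{-1}x$ has $\|w\|_1\le\sqrt k\,\|w\|_2=1$, so it comes from some $y$, and $v=0$. Any $\epsilon$-solution therefore has $x_i(\mathsf Hw)_i<0$ for all $i$, and it reveals $x$.

We block-encode an entry $d$ by the planar rotation with cosine $d$. The entries that depend on $z$ have $|d|\le1/2$. So marking a position changes its rotations by at most $\alpha$ in norm.

We now use the adversary method [Amb02]. Let $\mathcal Z$ be the set of inputs. Call $z$ and $z'$ *adjacent* if they differ for exactly one $i$, and $x_i\ne x'_i$. Let $\psi_z$ be the state of the algorithm on input $z$, and let $\Psi$ be the sum of $|\langle\psi_z,\psi_{z'}\rangle|$ over ordered adjacent pairs. Initially $\Psi=kq|\mathcal Z|$, and at the end $\Psi\le\frac{2\sqrt2}{3}kq|\mathcal Z|$.

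Let $\Pi_r$ project onto position $r$ of the query register. One query changes the term of a pair by at most $\alpha\sum_r\|\Pi_r\psi_z\|\,\|\Pi_r\psi_{z'}\|$, where $r$ ranges over the two positions at which the inputs differ. If $r$ is marked in $z$, we use
$$2\,\|\Pi_r\psi_z\|\,\|\Pi_r\psi_{z'}\|\le\|\Pi_r\psi_z\|^2/\sqrt q+\sqrt q\,\|\Pi_r\psi_{z'}\|^2.$$
A marked position of an input is unmarked in $q$ adjacent inputs. An unmarked position is marked in at most one adjacent input. So one query changes $\Psi$ by at most $\alpha\sqrt q\,|\mathcal Z|$. The number of queries is $\Omega(k\sqrt q/\alpha)=\Omega(\sqrt n/\epsilon^2)$. ∎
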